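# M Bound Particles in a Random Wire: Proof of the M-th Power Law and of One Parameter Scaling without Many-Particle Isotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $M$ tightly bound bosons or fermions in a wire with $n$ channels. The disorder consists of one-particle random matrices, identical for all particles, so scattering is far from isotropic in the $N\simeq n^M/M!$ channels of the cluster. For broken time reversal symmetry and $n\to\infty$ we prove that the localization length is asymptotic to $2N\ell$, where $\ell$ is the mean free path of the cluster. It is therefore proportional to the $M$th power of the one-particle localization length, with an exact prefactor and no logarithmic correction. We also prove that the conductance distribution depends only on the length in units of $N\ell$, and equals that of noninteracting electrons in a thick wire. With time reversal symmetry we obtain the $M$th power law up to constants. No weak disorder limit is taken.

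## I. Introduction

According to the scaling theory of localization [1], a single number determines how the conductance of a disordered system changes with its size. For wires, this idea takes a precise form in the Dorokhov–Mello–Pereyra–Kumar (DMPK) equation [2,3]. Its essential input is isotropy: the disorder is assumed to randomize all open channels completely.

Dorokhov [4] observed that the internal states of a bound pair act as channels and increase its localization length. Shepelyansky and Imry [5] predicted a similar effect for a Hubbard interaction. Frahm, Müller-Groeling and Pichard (FMP) [6] argued that the pair conductance has the same scaling function as the one-particle conductance. For $M$ tightly bound particles they estimated a localization length $\xi_M\propto L_1^M$, where $L_1$ is the one-particle length. Shepelyansky and Sushkov [7] reached the same power by golden rule arguments, and Turek and John [8] treated pairs with general binding potentials semiclassically.

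These results are not proofs. FMP take all scattering matrix elements between cluster channels to be independent. For general $M$ they also replace a phase factor by its mean and discard a logarithm, leaving the prefactor open. The independence assumption is serious, because a one-particle potential supplies far fewer random variables than the cluster has matrix elements. Random matrix replacements of this kind have been questioned [9]. The rigorous multiparticle results of Ref. [10] establish localization but no enhancement. Rigorous results on wide wires [11,12] concern one particle, with independent disorder in all channels. We know of no proof of the $M$th power law for general $M$.

Here we prove both predictions of FMP in a wire whose disorder is isotropic only for a single particle. The cluster feels the $M$th tensor power of that disorder. The transverse channels of the wire take the place of the longitudinal states in the bag of Ref. [6].

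Section II defines the model and states the estimate on which everything rests. Section III derives the localization length, and Section IV the scaling law of the conductance. The technical estimates are proved in the appendices.

## II. Tightly Bound Particles in an n-Channel Wire

### A. Scattering Model

Fix $M\ge1$. The particles share one longitudinal coordinate, and each has a channel index $1,\dots,n$. The internal space $\mathcal H$ of the cluster is the symmetric or the antisymmetric subspace of $(\mathbb C^n)^{\otimes M}$. Its dimension is

$$N=\binom{n+M-1}{M}\ \text{ or }\ \binom nM,\qquad N=\frac{n^M}{M!}\,[1+O(1/n)].\tag{2.1}$$

A one-particle matrix $W$ acts on $\mathcal H$ as $\pi(W)=W^{\otimes M}$.

The wire consists of $L$ independent cells. Each cell is a disordered stretch followed by a barrier. In the stretch, the channels of right movers are mixed by $W_+\in U(n)$ and those of left movers by $W_-$. The barrier has a fixed unitary scattering matrix on $\mathcal H\oplus\mathcal H$, with blocks $r_0,t_0$ for incidence from the left. The corresponding blocks of the cell are

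$$\tilde r=\pi(W_-)\,r_0\,\pi(W_+),\qquad \tilde t=t_0\,\pi(W_+).\tag{2.2}$$

The matrix $W_+$ is Haar distributed. In the *unitary class*, $W_-$ is an independent Haar matrix. In the *orthogonal class*, $W_-=W_+^T$ and the scattering matrix of the barrier is symmetric.

For $M=1$ this is the usual isotropic wire. For $M\ge2$ it is not isotropic: the matrices $\pi(W)$ form a subgroup of dimension $n^2$ in a group of dimension $N^2$, and they map product states to product states.

The barrier may depend on $n$ and may contain any interaction between the particles. With $\|\cdot\|$ the operator norm and $\|\cdot\|_2$ the Hilbert–Schmidt norm, put

$$\rho=\|r_0\|,\qquad \mathcal R=\frac{\|r_0\|_2^2}{N},\qquad \ell=\frac{1-\mathcal R}{\mathcal R},\qquad h=\frac1{N\ell}.\tag{2.3}$$

We assume, for some fixed $\kappa$,

$$0<\rho\le\frac1{2\Lambda},\qquad \Lambda=(2M^2)^M,\qquad \rho^2\le\kappa\mathcal R .\tag{2.4}$$

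Thus $\rho$ may stay fixed as $n\to\infty$, or tend to zero at any rate. These conditions imply $\rho\le1/4$, $\ell\ge1$ and $\rho^2/N\le\kappa h$.

Throughout, $n$ is large and $\varepsilon=(\ln n/n)^{1/2}$. Constants depend only on $M$, $\kappa$ and the other parameters that a statement holds fixed.

Let $T_1\ge T_2\ge\dots$ be the eigenvalues of $t^\dagger t$, where $t$ is the transmission matrix of the wire, and let $g=\sum_jT_j$ be the conductance. The Furstenberg–Kesten theorem [13], applied to exterior powers of the transfer matrices, shows that

$$\gamma_\nu=-\lim_{L\to\infty}\frac{\ln T_\nu}{2L}\tag{2.5}$$

exists almost surely and in the mean. The localization length is $\xi_M=1/\gamma_1$, and $L_1=\xi_1$.

### B. Adding One Cell

Let a sample have transmission matrix $t$, and reflection matrix $r$ at its right end, so that $tt^\dagger+rr^\dagger=1$. Attaching a scatterer on the right gives $t'=\tilde t(1-r\tilde r)^{-1}t$. Define

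$$\Phi=\tilde r\,(1-r\tilde r)^{-1}.$$

With $S=r\tilde r$, unitarity gives $\tilde t^\dagger\tilde t=(1-S^\dagger S)-\tilde r^\dagger(1-r^\dagger r)\tilde r$. Since $(1-S)^{-1}=1+r\Phi$, we obtain the exact relation

$$t'^\dagger t'=t^\dagger Qt,\qquad Q=1+r\Phi+(r\Phi)^\dagger-\Phi^\dagger(1-r^\dagger r)\Phi .\tag{2.6}$$

Write the singular value decomposition as $r=\sum_j\sqrt{1-T_j}\;b_ja_j^\dagger$, and put $\Phi_{ij}=a_i^\dagger\Phi b_j$. Then

$$g'=g+2\,\mathrm{Re}\sum_jT_j\sqrt{1-T_j}\;\Phi_{jj}-D,\qquad D=\sum_{i,j}T_iT_j|\Phi_{ij}|^2 .\tag{2.7}$$

### C. Statistics of the Multiple Reflection Amplitude

The matrix $\Phi$ sums all reflections between the sample and the new cell. Each round trip uses the same $W_\pm$ again. In between, the cluster is scattered by $r$, a many-particle operator about which we know almost nothing. We therefore need an estimate that holds for every $r$.

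**Proposition 1.** *Let $r$ be any contraction on $\mathcal H$, let $\tau=1-\|r\|_2^2/N$, and let $F=a^\dagger\Phi b$ with unit vectors $a,b$. Averaging over the cell, $\mathbb E\,\Phi=0$, $\mathbb E\,\Phi\otimes\Phi=0$, and*

$$\mathbb E|F|^2\le C\rho^2/N,\qquad \mathbb E|F|^3\le C\varepsilon\rho^2/N .\tag{2.8}$$

*In the unitary class,*

$$\mathbb E|F|^2=\frac1{N(\ell+\tau)}+O(\varepsilon h).\tag{2.9}$$

*In the orthogonal class, if $r_0$ is a multiple of the identity,*

$$\mathbb E|F|^2\ge c\rho^2/N.\tag{2.10}$$

The proof is in Appendices A and B.

In the unitary class, (2.9) gives $\mathbb E|F|^2\ge h/3$. By (2.7) and Jensen's inequality, $\mathbb Eg_{L+1}\le\mathbb Eg_L-h(\mathbb Eg_L)^2/3$. So $1/\mathbb Eg_L$ increases by at least $h/3$ per cell, and

$$\mathbb E\,g_L\le\frac3{hL}.\tag{2.11}$$

The same argument gives $\mathbb Eg_L\to0$ whenever (2.10) holds.

## III. The M-Particle Localization Length

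### A. Unitary Class

**Theorem 1.** *In the unitary class, for every fixed $\nu\ge1$,*

$$\gamma_\nu=\frac{2\nu-1}{2N\ell}\,[1+O(\varepsilon)].\tag{3.1}$$

*In particular, $\xi_M=2N\ell\,[1+O(\varepsilon)]$.*

*Proof.* We follow the most transmitting channels, as in Refs. [4,11]. Let $v$ be a uniformly distributed $N\times\nu$ isometry, independent of the wire, and put $\Delta_L=\det(v^\dagger t_L^\dagger t_Lv)$. If $v_*$ contains the first $\nu$ right singular vectors of $t_L$, then

$$T_1\cdots T_\nu\,|\det v_*^\dagger v|^2\le\Delta_L\le T_1\cdots T_\nu .$$

The mean of $\ln|\det v_*^\dagger v|$ is finite and independent of $L$. Hence

$$\lim_{L\to\infty}L^{-1}\,\mathbb E\ln\Delta_L=-2(\gamma_1+\dots+\gamma_\nu).\tag{3.2}$$

Let the columns $u_1,\dots,u_\nu$ of $u$ be an orthonormal basis of the range of $t_Lv$. By (2.6),

$$\frac{\Delta_{L+1}}{\Delta_L}=\det(1+X-Y),\qquad X=u^\dagger\big[r\Phi+(r\Phi)^\dagger\big]u,\qquad Y=u^\dagger\Phi^\dagger(1-r^\dagger r)\Phi u .\tag{3.3}$$

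Since $\|\Phi\|\le1/3$, we have $\|X\|\le2/3$ and $0\le Y\le1/9$. Therefore

$$\ln\det(1+X-Y)=\operatorname{tr}X-\tfrac12\operatorname{tr}X^2+O\big(\|X\|^3+\operatorname{tr}Y\big).\tag{3.4}$$

We average over the new cell using Proposition 1, with $\tau=g/N$. This gives $\mathbb EX=0$ and $\mathbb E\|X\|^3=O(\varepsilon h)$. Because $\operatorname{tr}(1-r^\dagger r)=g$, it also gives $\mathbb E\operatorname{tr}Y=O(hg)$. Finally, $1-g\le\|r^\dagger u_i\|^2\le1$, so

$$\mathbb E\operatorname{tr}X^2=2\sum_{i,j}\mathbb E\,|(r^\dagger u_i)^\dagger\Phi u_j|^2=2\nu^2h\,[1+O(\varepsilon+g)].$$

The mean increment of $\ln\Delta_L$ is thus $-\nu^2h\,[1+O(\varepsilon+\mathbb Eg_L)]$. By (2.11), the term $\mathbb Eg_L$ does not contribute to the limit (3.2). We conclude that

$$2(\gamma_1+\dots+\gamma_\nu)=\nu^2h\,[1+O(\varepsilon)].$$

Taking differences in $\nu$ gives (3.1). ∎

The ratios $1:3:5:\cdots$ are those of noninteracting electrons in the unitary class [3].

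Let $\ell_M$ and $\ell_1$ be the mean free paths of the cluster and of one particle, both for barriers obeying (2.4). Theorem 1 gives $L_1\simeq2n\ell_1$, and with (2.1),

$$\xi_M=\frac{2\ell_M}{M!}\left(\frac{L_1}{2\ell_1}\right)^{M}[1+O(\varepsilon)].\tag{3.5}$$

This is the $M$th power law. The channel number $n\simeq L_1/2\ell_1$ plays the role of $k_Fl_{el}$ in the estimate of FMP.

As an example, take a weak point barrier $w\,\delta(x)$ acting on each particle, with all particles moving at velocity $v_F$. The cluster feels the barrier $Mw\,\delta(x)$, so $\ell_M=(v_F/Mw)^2$. Then $\xi_M/L_1\simeq n^{M-1}/(M^2M!)$.

### B. Orthogonal Class

**Theorem 2.** *In the orthogonal class, $\xi_M\ge cN/\rho^2$ for every barrier obeying (2.4). If $r_0$ is a multiple of the identity, then also $\xi_M\le CN/\rho^2$. For such barriers of fixed strength, $\xi_M$ therefore lies between two constant multiples of $L_1^M$.*

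*Proof.* Use (3.2) and (3.3) with $\nu=1$.

For the lower bound we may assume $\gamma_1>0$. Then $g_L\to0$ almost surely, and $\mathbb Eg_L\to0$ because $g_L\le N$. We have $\ln(1+X-Y)\ge X-CX^2-CY$. By (2.8), its mean over the new cell is at least $-C\rho^2(1+g)/N$. Hence $\gamma_1\le C\rho^2/N$.

For the upper bound, $\ln(1+X-Y)\le X-cX^2$. By (2.10), its mean is at most $-c\rho^2(1-g)/N$. We saw after (2.11) that $\mathbb Eg_L\to0$ in this case. Hence $\gamma_1\ge c\rho^2/N$. ∎

## IV. Scaling of the M-Particle Conductance

### A. The Noninteracting Scaling Law

We first recall the unitary DMPK process with $m$ channels [2,3]. Attach a scatterer with reflection matrix $Z$ to a sample with $m\times m$ reflection matrix $x$. Up to unitary factors, the new reflection matrix is

$$x'=-Z^\dagger+(1-Z^\dagger Z)^{1/2}(1-xZ)^{-1}x\,(1-ZZ^\dagger)^{1/2}.\tag{4.1}$$

For weak isotropic scatterers this becomes the Itô equation

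$$dx=-dZ^\dagger+x\,dZ\,x-m\,x\,ds,\qquad \mathbb E\,dZ_{ij}\,\overline{dZ_{kl}}=\delta_{ik}\delta_{jl}\,ds,\tag{4.2}$$

where $Z(s)$ is a complex matrix Brownian motion. With $x(0)=0$, the eigenvalues of $1-xx^\dagger$ obey the DMPK equation. The variable $s$ is the length divided by $m$ mean free paths.

Fix $\nu$, and let $\mu_m(s)$ be the law of $(g,T_1,\dots,T_\nu)$ in this process. These laws are known exactly [14].

**Theorem 3.** *In the unitary class, let $n\to\infty$ and $L/(N\ell)\to s\in(0,\infty)$. Then the law of $(g,T_1,\dots,T_\nu)$ for the cluster converges weakly to*

$$\mu_\infty(s)=\lim_{m\to\infty}\mu_m(s).$$

*The limit depends neither on $M$, nor on the statistics of the particles, nor on the barrier.*

The obstacle to a direct diffusion limit is that $g$ starts at $N\to\infty$. We remove it by feeding the wire through a narrow contact. That a constriction reduces the number of channels in the DMPK equation is an idea of Beenakker and Melsen [15].

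### B. A Narrow Contact Hardly Changes the Conductance

Attach a chaotic cavity to the left end of the wire. Its scattering matrix is an independent Haar matrix of size $N+m$. Of its channels, $N$ face the wire and $m$ face a lead. The cavity is only a device in the proof.

Apply (2.6) and (2.7) from right to left. Now $r$ is the reflection matrix at the left end of the wire, and $\tilde r$ is the $N\times N$ block of the cavity. Here $\|r\|<1$, because $t$ is invertible. Appendix C shows that, given the wire,

$$\mathbb E|\Phi_{ij}|^2\le8/m\qquad(m\ge8).\tag{4.3}$$

Consequently

$$\mathbb ED\le\frac{8g^2}m,\qquad \mathbb E|g'-g|\le2g\sqrt{\frac8m}+\frac{8g^2}m .$$

Equation (2.6) also gives $\|t'^\dagger t'-t^\dagger t\|_2\le2\sqrt D+D$, and this bounds the change of each $T_j$.

By (2.11), $g$ is bounded in probability when $hL\to s$. Hence the cavity changes $(g,T_1,\dots,T_\nu)$ by an amount that tends to zero in probability as $m\to\infty$, uniformly for large $n$.

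### C. Mapping onto m Noninteracting Channels

Now fix $m$, start from the cavity, and add the cells one at a time on the right. At most $m$ transmission eigenvalues are nonzero. Initially they tend to $1$ as $n\to\infty$, because the $m\times m$ reflection block of the cavity has mean squared Hilbert–Schmidt norm $m^2/(N+m)$.

At any stage, let $A$ and $B$ be the $N\times m$ matrices with columns $a_j$ and $b_j$, $j\le m$. Then

$$r=r_\perp+BxA^\dagger,\qquad x=\operatorname{diag}\big(\sqrt{1-T_j}\big),\qquad r_\perp=\sum_{j>m}b_ja_j^\dagger .$$

After a rotation of the lead channels, $t=B\sqrt T$ with $T=\operatorname{diag}(T_j)$. Define the $m\times m$ matrix

$$Z=A^\dagger\tilde r\,(1-r_\perp\tilde r)^{-1}B,\qquad\|Z\|\le1/3 .$$

For $y\in\mathbb C^m$, let $\psi=(1-r\tilde r)^{-1}By$. Solving for the part fed back through $BxA^\dagger$ gives

$$\psi=By'+r_\perp\tilde r\psi,\qquad y'=(1-xZ)^{-1}y,\qquad A^\dagger\tilde r\psi=Zy' .$$

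The two terms in $\psi$ are orthogonal, and $\|r_\perp\tilde r\psi\|^2=\|\tilde r\psi\|^2-\|Zy'\|^2$. The transmitted flux is therefore

$$\|\tilde t\psi\|^2=\|\psi\|^2-\|\tilde r\psi\|^2=\|y'\|^2-\|Zy'\|^2 .$$

This is exactly the flux through an $m$-channel sample $x$ followed by a scatterer $Z$. So the new $T_j$ are the eigenvalues of $1-x'x'^\dagger$, with $x'$ given by (4.1).

Apply Proposition 1 to $r_\perp$, for which $\tau=m/N$, and polarize (2.9) in $a$ and $b$. This gives

$$\mathbb EZ=0,\qquad \mathbb E\,Z\otimes Z=0,\qquad \mathbb E\,Z_{ij}\overline{Z_{kl}}=h\,\delta_{ik}\delta_{jl}+O(\varepsilon h),\qquad \mathbb E\|Z\|^3=O(\varepsilon h).\tag{4.4}$$

Let $P_s$ and $\mathcal L$ be the semigroup and the generator of (4.2). Let $\varphi$ be a polynomial in the traces of powers of $1-xx^\dagger$. The solution of (4.2) is the Möbius action on $x(0)$ of a Brownian motion on $U(m,m)$, whose norm has all moments. Hence $f=P_{s'}\varphi$ is smooth on $\|x\|\le1$, with derivatives bounded uniformly for bounded $s'$. It depends only on the singular values of $x$, because the law of $dZ$ is invariant under left and right rotations.

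To second order, (4.1) reads

$$x'=x-Z^\dagger+xZx+xZxZx-\tfrac12\big(Z^\dagger Zx+xZZ^\dagger\big)+O(\|Z\|^3).$$

Taylor's formula and (4.4) now yield, uniformly in $x$,

$$\mathbb Ef(x')=f(x)+h\mathcal Lf(x)+O(\varepsilon h)=P_hf(x)+O(\varepsilon h).$$

Telescoping over the $L$ cells gives $\mathbb E\varphi(x_L)=\mathbb E\,P_{hL}\varphi(x_0)+O(\varepsilon)$, and we saw that $x_0\to0$ in probability. The polynomials $\varphi$ determine the law of the ordered eigenvalues on $[0,1]^m$. Thus the law with the cavity attached converges to $\mu_m(s)$.

Combining this with Section IV B, the law $\mu^{(n)}$ without the cavity satisfies

$$\lim_{m\to\infty}\ \limsup_{n\to\infty}\ d\big(\mu^{(n)},\mu_m(s)\big)=0$$

in the Lévy–Prokhorov metric $d$. This metric is complete. The sequence $\mu_m(s)$ is therefore convergent, and $\mu^{(n)}$ has the same limit. This proves Theorem 3. ∎

## V. Conclusion and Discussion

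FMP reduced the transport of bound particles to one-particle theory by assuming isotropy in the space of cluster states. We have shown that isotropy for a single particle is enough. In the unitary class the reduction is asymptotically exact for every $M$. It covers the localization length, the low-lying Lyapunov spectrum and the conductance distribution throughout the crossover from metal to insulator. The interaction at the barrier enters through the single number $\ell$, which has Landauer's form $(1-\mathcal R)/\mathcal R$ rather than its weak scattering limit.

The results have three limitations.

- Our wire has transverse channels that are fully mixed in each cell. We prove nothing about the strictly one-dimensional bag of Ref. [6] or about the Hubbard chain.
- In the orthogonal class we obtain the power of $L_1$, but neither the prefactor nor the scaling law. There a subset of the particles can follow a time reversed path, and the weight of this process depends on the entanglement of the cluster. This is visible in (B1).
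- The bound on $\rho$ in (2.4) comes from a crude count of pairings, and we do not claim that it is necessary.

## Appendix A: Words in Tensor Powers of Haar Matrices

Tensor representations of Haar matrices and contractions of multi-leg operators have been studied in Ref. [16]. We need the following estimate for single matrix elements, with the length of the word allowed to grow.

**Lemma.** *Let $a,b\in\mathcal H$ be unit vectors, let $A_1,\dots,A_{k-1}$ be contractions on $\mathcal H$, and let*

$$f=a^\dagger\pi(W_1)A_1\pi(W_2)\cdots A_{k-1}\pi(W_k)\,b,$$

*where each $W_j$ is $W_+$ or $W_-$. Fix $K$ and let $k\le K\ln n$. Then*

$$N\,\mathbb E|f|^2\le Ck^M\Lambda^k .\tag{A1}$$

*In the unitary class,*

$$N\,\mathbb E|f|^2=\prod_{j=1}^{k-1}\frac{\|A_j\|_2^2}{N}+O\big(k^{3M+2}\Lambda^kn^{-1/2}\big).\tag{A2}$$

**1. Passing to Gaussian matrices.** Let $G$ have independent complex Gaussian entries of variance $1/n$. A homogeneous polynomial of degree $d$ in the entries of $W$ can be written as $\sum_\lambda\operatorname{tr}[Y_\lambda\pi_\lambda(W)]$. Here the $\pi_\lambda$ are the inequivalent irreducible parts of $W^{\otimes d}$.

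By Schur orthogonality, its Haar mean square is $\sum_\lambda\|Y_\lambda\|_2^2/\dim\pi_\lambda$. Since $G$ has the same law as $WG$, its Gaussian mean square is the same sum with $\|Y_\lambda\|_2^2$ replaced by $\operatorname{tr}[Y_\lambda^\dagger\,\mathbb E\pi_\lambda(G^\dagger G)\,Y_\lambda]$.

Wick's theorem gives

$$\mathbb E(G^\dagger G)^{\otimes d}=\sum_{\sigma\in S_d}n^{\operatorname{cyc}(\sigma)-d}\,\sigma,$$

where $\operatorname{cyc}$ counts cycles. This operator differs from the identity by at most $\prod_{j<d}(1+j/n)-1$ in norm. For $d^2\le n$, the two mean squares therefore agree up to a factor $1+O(d^2/n)$.

We apply this to each independent matrix in turn. It suffices to prove the lemma with $W_\pm$ replaced by Gaussian matrices $G_\pm$, where $G_-=G_+^T$ in the orthogonal class.

**2. Pairings as networks.** Extend each $A_j$ by zero to $(\mathbb C^n)^{\otimes M}$. Call the tensors $X_0=a^\dagger$, $X_j=A_j$ and $X_k=b$ *vertices*. Call the $kM$ Gaussian factors *legs*. They form $k$ bundles of $M$ legs. A leg of bundle $j$ shares its left index with $X_{j-1}$ and its right index with $X_j$.

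By Wick's theorem,

$$\mathbb E|f|^2=n^{-kM}\sum_\sigma V(\sigma),$$

where $\sigma$ pairs the legs of $f$ with those of $\bar f$ that carry the same Gaussian matrix. The value $V(\sigma)$ is a full contraction in which each index of a vertex $X_j$ is joined to one index of a conjugate vertex $\bar X_p$.

For $1\le j\le k-1$, let $\alpha_j(p)$ and $\beta_j(p)$ count the left and the right indices of $X_j$ that are joined to $\bar X_p$. Call $j$ *balanced* if $\alpha_j(p)=\beta_j(p)$ for all $p$. Let $u$ be the number of unbalanced $j$.

**3. Size of a pairing.** We claim that

$$|V(\sigma)|\le n^{M(k-1)-\lceil u/2\rceil/2}.\tag{A3}$$

Choose a set $\mathcal E$ of conjugate vertices. Regard their tensor product as a ket, and the product of the other conjugate vertices as a bra. The norms of the bra and the ket multiply to at most $n^{M(k-1)/2}$. Between them stands the tensor product of the $X_j$, each viewed as a matrix whose inputs are the indices joined to $\mathcal E$.

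The matrices $X_0$ and $X_k$ have norm at most $1$. Suppose that an inner vertex $X_j$ has $x_j$ left and $y_j$ right inputs. Moving one index between input and output increases an operator norm by at most a factor $\sqrt n$. Starting from $A_j$ requires $M+x_j-y_j$ such moves, and starting from $A_j^T$ requires $M-x_j+y_j$. So $X_j$ has norm at most $n^{(M-|x_j-y_j|)/2}$.

Now choose $\mathcal E$ uniformly at random. If $j$ is unbalanced, then

$$x_j-y_j=\sum_{p\in\mathcal E}[\alpha_j(p)-\beta_j(p)]$$

is a nonzero integer with probability at least $1/2$. Hence some $\mathcal E$ has $\sum_j|x_j-y_j|\ge\lceil u/2\rceil$, which proves (A3). This use of a random choice is similar to the one in the acyclic subgraph problem [17].

**4. Number of pairings.** Construct $\sigma$ one bundle at a time. Any bundle can be paired in at most $(kM)^M$ ways.

The partners of bundle $j$ determine $\alpha_j$. If $j$ is balanced, each leg of bundle $j+1$ must then reach one of at most $M$ known conjugate vertices. Each of these has at most $2M$ indices, and the index determines the partner leg. This leaves at most $(2M^2)^M=\Lambda$ choices for the bundle.

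With $q=k(kM)^M$, the number of pairings with $u$ unbalanced vertices is therefore at most $(kM)^M\Lambda^kq^u$. For large $n$ we have $q^2\le\sqrt n/2$. By (A3), the pairings with $u\ge1$ contribute at most

$$n^{-M}(kM)^M\Lambda^k\sum_{u\ge1}q^un^{-\lceil u/2\rceil/2}\le4\,n^{-M-1/2}(kM)^M\Lambda^kq^2 .\tag{A4}$$

Those with $u=0$ contribute at most $n^{-M}(kM)^M\Lambda^k$. Since $N\le n^M$, this proves (A1).

**5. The leading term.** In the unitary class, left indices are joined to left indices and right to right. Let $c_{jp}$ count the legs of bundle $j$ paired with conjugate bundle $p$, and set $c_{j0}=c_{j,k+1}=0$. Then $\alpha_j(p)=c_{jp}$ and $\beta_j(p)=c_{j+1,p+1}$.

If $u=0$, the array $c$ is constant along diagonals. Every diagonal except the main one meets the zero boundary. So $\sigma$ maps each bundle to its own conjugate.

There are $(M!)^k$ such pairings. A permutation within a bundle acts on the two adjacent vertices, each time by the same sign. Each of these pairings therefore has the value $\prod_j\|A_j\|_2^2$. Their total contribution is

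$$\left(\frac{M!\,N}{n^M}\right)^k\frac1N\prod_j\frac{\|A_j\|_2^2}N .$$

By (2.1), the first factor is $1+O(k/n)$. Together with (A4), this proves (A2). ∎

## Appendix B: Proof of Proposition 1

Expand $F=\sum_{p\ge1}F_p$ with $F_p=a^\dagger\tilde r(r\tilde r)^{p-1}b$. Multiplying $W_+$ by a uniform phase multiplies $\tilde r$ by a uniform phase and leaves its law unchanged. This gives $\mathbb E\Phi=0$, $\mathbb E\,\Phi\otimes\Phi=0$ and $\mathbb E|F|^2=\sum_p\mathbb E|F_p|^2$.

**Second moment.** The term $F_p$ is $\rho^p$ times a word with $k=2p$, in which $r_0/\rho$ occurs $p$ times and $r$ occurs $p-1$ times. For $p>(M+1)\ln n$ we use $|F_p|\le\rho^p$. These terms sum to $O(\rho^2n^{-M-1})$.

For smaller $p$ we use the lemma. Since $\rho\Lambda\le1/2$, the sum of $(\rho\Lambda)^{2p}$ times any fixed power of $p$ is $O(\rho^2)$. Thus (A1) gives the first bound in (2.8). In the unitary class, (A2) gives

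$$N\,\mathbb E|F|^2=\sum_{p\ge1}\mathcal R^p(1-\tau)^{p-1}+O(\rho^2n^{-1/2})=\frac1{\ell+\tau}+O(\rho^2n^{-1/2}).$$

This implies (2.9).

**Third moment.** We use the concentration theorem of Meckes and Meckes [18]. Let a real function of independent Haar matrices in $U(n)$ be $K$-Lipschitz in the Hilbert–Schmidt metric. Then it deviates from its mean by more than $y$ with probability at most $2e^{-cny^2/K^2}$, where $c>0$ is universal.

Since $\|\pi(W)-\pi(W')\|\le M\|W-W'\|_2$, the function $F$ is $C\rho$-Lipschitz. It has mean zero. For a sufficiently large constant $C'$, we therefore have $|F|\le C'\rho\varepsilon$ outside an event of probability $O(n^{-M-1})$. As $|F|\le2\rho$ always,

$$\mathbb E|F|^3\le C'\rho\varepsilon\,\mathbb E|F|^2+O(\rho^3n^{-M-1}).$$

This gives the second bound in (2.8).

**Lower bound.** In the orthogonal class with scalar $r_0$, we have $|F_1|=\rho\,|I^\dagger W_+^{\otimes2M}y|$. Here $y=\bar a\otimes b$ and $I=\sum_Je_J\otimes e_J$, where $e_J$ is the standard basis of $(\mathbb C^n)^{\otimes M}$. By step 1 of Appendix A we may replace $W_+$ by $G$. Wick's theorem then gives

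$$\mathbb E|F_1|^2=\rho^2n^{-2M}\sum_{\sigma\in S_{2M}}(I^\dagger\sigma I)(y^\dagger\sigma y).$$

The factor $I^\dagger\sigma I$ equals $n^M$ if $\sigma$ preserves the matching of slot $i$ with slot $M+i$. Otherwise it is at most $n^{M-1}$.

A permutation of the first kind permutes both halves in the same way and exchanges them on a subset $S$ of the particles. For it, $y^\dagger\sigma y=\operatorname{tr}(\varrho_S\varrho_S')$, where $\varrho_S$ and $\varrho_S'$ are the reduced density matrices of $\bar a$ and $b$. Hence

$$\mathbb E|F_1|^2=\frac{\rho^2}N\Big[\sum_{S\subset\{1,\dots,M\}}\operatorname{tr}(\varrho_S\varrho'_S)+O(1/n)\Big].\tag{B1}$$

All terms in the sum are nonnegative, and the empty set contributes $1$. This proves (2.10). ∎

## Appendix C: The Cavity Estimate

We prove (4.3). Let $\mathcal U$ be the scattering matrix of the cavity. Cut the feedback through channel $a_i$ by setting $r^\circ=r(1-a_ia_i^\dagger)$. The range of $r^\circ$ is orthogonal to $b_i$.

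For a unit vector $y$, let $\psi_y=(1-r^\circ\tilde r)^{-1}y$. Let $o_y$ be the projection of the outgoing wave $\mathcal U\psi_y$ onto the space $\mathcal O$ spanned by $a_i$ and the $m$ lead channels. Then

$$\|o_y\|^2=\|\psi_y\|^2-\|(1-a_ia_i^\dagger)\tilde r\psi_y\|^2\le\|\psi_y\|^2-\|\psi_y-y\|^2=2\,\mathrm{Re}\,y^\dagger\psi_y-1 .$$

By phase invariance of $\mathcal U$, the right side has mean $1$. For $y=b_i$ it equals $1$ identically.

Put $p=a_i^\dagger o_{b_j}$ and $q=a_i^\dagger o_{b_i}$. Restoring the feedback gives $\Phi_{ij}=p+\sqrt{1-T_i}\;q\,\Phi_{ij}$. Hence

$$|\Phi_{ij}|\le\frac{|p|}{1-|q|}.$$

Now multiply $\mathcal U$ on the left by an independent Haar unitary acting only on $\mathcal O$. This preserves the law of $\mathcal U$ and leaves $\psi_y$ unchanged, but it rotates $o_y$ uniformly in $\mathbb C^{m+1}$. A coordinate $z$ of a uniform unit vector in $\mathbb C^{m+1}$ satisfies

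$$\mathbb E|z|^4=\frac2{(m+1)(m+2)},\qquad \mathbb E(1-|z|)^{-4}\le16\,\mathbb E(1-|z|^2)^{-4}=\frac{16m}{m-4}.$$

Apply the Cauchy–Schwarz inequality to the average over the rotation, using $\|o_{b_i}\|\le1$. For $m\ge8$ we obtain

$$\mathbb E|\Phi_{ij}|^2\le\frac{\sqrt2}{m+1}\cdot4\sqrt{\frac m{m-4}}\;\,\mathbb E\|o_{b_j}\|^2\le\frac8m .\qquad∎$$
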